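\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\hK}{\widehat{\bK}}
\newcommand{\hL}{\widehat{\bL}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Couplings over fields and triple convolutions]{Couplings of Multiplicative Actions over Fields and Triple Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isomorphism between the multiplicative groups of two countably infinite fields makes one group act on both additive duals. Bj\"orklund and Fish proved that the two actions are disjoint except when the isomorphism is a finite twist of a field isomorphism, and they determined all ergodic couplings in the exceptional case. We give a short proof of the full statement. After passing to a subgroup of finite index and restricting to a set of positive measure, a non-trivial ergodic coupling becomes weakly mixing. It must then equal its own triple convolution, and its Fourier support is the graph of a scalar multiple of a field isomorphism. Only textbook ergodic theory and Fourier analysis are used.
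\end{abstract}

\maketitle

\section{Introduction}

\subsection{Recovering addition from multiplication}

An isomorphism between multiplicative groups of fields need not have anything to do with addition. Every permutation of the primes induces an automorphism of $\bQ^*$, although the field $\bQ$ has no automorphism besides the identity. The groups $\bQ^*$ and $\bQ(\sqrt2)^*$ are isomorphic, although the fields are not. Bj\"orklund and Fish \cite{BF} discovered that the missing information is contained in a measure-preserving system, namely the action of the multiplicative group on the dual of the additive group. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Invariant couplings and field isomorphisms}

For a countably infinite discrete field $\bK$, let $\hK$ be the compact group of characters of $(\bK,+)$, written multiplicatively, and let $m_{\hK}$ be its Haar probability measure. Each $a\in\bK^*$ defines an automorphism $a^*$ of $\hK$ by $(a^*\xi)(x)=\xi(ax)$.

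Throughout, we fix two such fields $\bK$ and $\bL$ and a group isomorphism $\rho:\bK^*\to\bL^*$. The group $\bK^*$ acts by automorphisms on $Z=\hK\times\hL$ via
\[
a.(\xi,\eta)=(a^*\xi,\rho(a)^*\eta).
\]
A \textbf{coupling} is a Borel probability measure on $Z$ which projects to $m_{\hK}$ and to $m_{\hL}$. It is \textbf{trivial} if it equals $m_{\hK}\otimes m_{\hL}$, and it is a \textbf{$\Delta$-coupling} if it is invariant under the subgroup $\Delta<\bK^*$. The actions on $\hK$ and $\hL$ are \textbf{disjoint} if every $\bK^*$-coupling is trivial.

Given a field isomorphism $\kappa:\bK\to\bL$ and $b\in\bL^*$, the \textbf{graph coupling} $\tau_{\kappa,b}$ is defined by
\[
\tau_{\kappa,b}(f)=\int_{\hL}f(\eta\circ\kappa,\,b^*\eta)\,dm_{\hL}(\eta),\qquad f\in C(Z).
\]

\begin{theorem}[{Bj\"orklund--Fish \cite[Theorem 1.1]{BF}}]
\label{Thm_main}
Assume that the actions of $\bK^*$ on $(\hK,m_{\hK})$ and, through $\rho$, on $(\hL,m_{\hL})$ are not disjoint.
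\begin{itemize}
\item[$(i)$] There is a unique homomorphism $w:\bK^*\to\bL^*$ with finite image for which $\kappa=w\rho$, extended by $\kappa(0)=0$, is a field isomorphism from $\bK$ onto $\bL$.
\item[$(ii)$] Every non-trivial ergodic $\bK^*$-coupling equals $(\mathrm{id},b^*)_*\mu$ for some $b\in\bL^*$, where
\[
\mu=\frac{1}{|\im(w)|}\sum_{c\in\im(w)}\tau_{\kappa,c}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The proof is given in Section \ref{Sec:Main}. It uses no result from \cite{BF}.
\end{remark}

\begin{remark}
The only earlier proof of the general statement that we know of is the original one. It classifies the invariant measures on duals of vector spaces, and combines this classification with the failure of $3$-mixing to obtain a functional equation
\[
\rho(1+x)=u(x)+v(x)\rho(x),
\]
in which $u$ and $v$ take finitely many values \cite[Sections 2 and 3]{BF}. The longest algebraic step is to solve this equation \cite[Appendix A]{BF}. A further argument then gives $(ii)$. This machinery also yields a measure classification for diagonalizable representations, which we do not discuss.
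\end{remark}

\begin{remark}
Several special cases have been treated separately. For number fields, the entropy methods of Einsiedler and Lindenstrauss \cite{EL} classify couplings invariant under much smaller groups; passing to a subgroup of finite index is also a feature of their work. Goswami and Liu \cite{GL} deduce the case $\bK=\bL=\bQ$, $\rho(a)=a^{-1}$ from \cite{EL}. Skinner \cite[Appendix A]{S} handles the same case by a short van der Corput argument, which exploits that $\rho$ is a rational function. The case $\rho=\mathrm{id}$, noted in \cite[Remark 1.4]{BF}, is written out by Jiang and Xu \cite[Section 3]{JX}.
\end{remark}

\subsection{Overlaps and triple convolutions}

Our proof rests on one identity (Lemma \ref{Lemma_Overlap}): the inner product of the Fourier coefficients of two invariant couplings measures the atoms shared by their conditional measures over $\hL$. We use it twice.

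First we pair a non-trivial ergodic coupling with itself. This shows that it has finite fibres, and hence a piece $\tau$ which is weakly mixing under a subgroup of finite index. Then we pair $\tau$ with the \textbf{triple convolution} $\tau*\check\tau*\tau$, where $\check\tau$ is the image of $\tau$ under inversion. The inner product is a sum of terms $|\widehat\tau|^4$, so it is positive. The two measures are ergodic and not mutually singular, so they coincide. It follows that $\{\widehat\tau\neq0\}$ is an additive subgroup of $\bK\times\bL$. Thus exact additivity appears at once, there is no functional equation to solve, and $(i)$ and $(ii)$ are obtained together.

\begin{remark}
The ingredients have precedents. Lemma \ref{Lemma_Overlap} is a relative form of Wiener's lemma. Its proof uses a relatively independent product, as in the work of Veech \cite{V} and del Junco and Rudolph \cite{dJR} on simple systems, and as in \cite[Section 2]{BF}. It also uses the description of the $\bK^*$-invariant measures on $\hK$, for which see \cite[Lemma 2.4]{BF}; the direct Fourier argument used here appears for $\bQ$ in \cite[Section 2.3]{GL}. The uniformity of atomic fibres is familiar from Rokhlin's skew product theorem. The passage from a convolution equation to a subgroup is that of the Kawada--It\^o theorem on idempotent measures \cite{KI}. Our contribution is to derive the convolution equation from the overlap identity, and Theorem \ref{Thm_main} from that equation.
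\end{remark}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Overlaps of invariant couplings}

\subsection{Fourier transforms and disintegrations}

For a probability measure $\theta$ on $Z$, put
\[
\widehat\theta(x,y)=\int_Z\xi(x)\eta(y)\,d\theta(\xi,\eta),\qquad (x,y)\in\bK\times\bL.
\]
Similarly, put $\widehat\sigma(x)=\int\xi(x)\,d\sigma(\xi)$ for a measure $\sigma$ on $\hK$. We have
\begin{equation}
\label{push}
\widehat{a_*\theta}(x,y)=\widehat\theta(ax,\rho(a)y),\qquad a\in\bK^*.
\end{equation}
The measure $\theta$ is a coupling exactly when $\widehat\theta(x,0)=\widehat\theta(0,y)=0$ for all non-zero $x$ and $y$. A coupling is non-trivial exactly when $\widehat\theta$ is non-zero somewhere on $\bK^*\times\bL^*$. By orthogonality of characters,
\begin{equation}
\label{graph}
\widehat\tau_{\kappa,b}(x,y)=
\begin{cases}
1&\text{if }\kappa(x)+by=0,\\
0&\text{otherwise}.
\end{cases}
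\end{equation}

Every coupling has a disintegration $\theta=\int_{\hL}\theta_\eta\otimes\delta_\eta\,dm_{\hL}(\eta)$ into probability measures $\theta_\eta$ on $\hK$. If $\theta$ is a $\Delta$-coupling, uniqueness of the disintegration gives
\begin{equation}
\label{equi}
\theta_{\rho(a)^*\eta}=(a^*)_*\theta_\eta\qquad\text{for all $a\in\Delta$ and almost every $\eta$}.
\end{equation}
For $E\subset Z$, we write $E_\eta=\{\xi\in\hK:(\xi,\eta)\in E\}$.

\subsection{Ergodicity and weak mixing}

Let a countable abelian group $\Delta$ act on a standard Borel space, preserving a probability measure $\nu$. An \textbf{eigenfunction} is a non-zero $g\in L^2(\nu)$ such that $g\circ a=\chi(a)g$ for all $a\in\Delta$, where $\chi$ is a character of $\Delta$. The measure $\nu$ is \textbf{weakly mixing} if all eigenfunctions are constant. We need three standard facts; see \cite[Chapters 3, 4 and 6]{G} and \cite[Chapter 2]{KL}.
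\begin{itemize}
\item[(E1)] If $\nu$ is ergodic, then it is the only invariant probability measure which is absolutely continuous with respect to $\nu$. Distinct ergodic measures are mutually singular.
\item[(E2)] If $\nu$ is weakly mixing, then $\nu\otimes\nu\otimes\nu$ is ergodic for the diagonal action.
\item[(E3)] Almost every ergodic component of an invariant coupling of two ergodic actions is again a coupling.
\end{itemize}

If $(x,x')\neq(0,0)$, then $\int\xi(ax)\overline{\xi(x')}\,dm_{\hK}(\xi)$ vanishes for all but at most one $a\in\bK^*$. Hence the action on $(\hK,m_{\hK})$ is mixing, and so is the action on $(\hL,m_{\hL})$. In particular, \emph{both Haar measures are weakly mixing, and thus ergodic, under every finite-index subgroup of $\bK^*$}.

\subsection{The overlap identity}

\begin{lemma}
\label{Lemma_Overlap}
Let $\Delta<\bK^*$ have finite index, and let $Q$ be a set of representatives for $\bK^*/\Delta$. For any two $\Delta$-couplings $\theta$ and $\theta'$,
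\begin{equation}
\label{overlap}
\int_{\hL}\sum_{\xi\in\hK}\theta_\eta(\{\xi\})\,\theta'_\eta(\{\xi\})\,dm_{\hL}(\eta)
=\frac1{|Q|}\sum_{x\in Q}\sum_{y\in\bL}\widehat\theta(x,y)\overline{\widehat{\theta'}(x,y)}.
\end{equation}
If $\theta$ and $\theta'$ are mutually singular, then both sides vanish.
\end{lemma}

\begin{proof}
Choose $\eta$ according to $m_{\hL}$, and then choose $\xi$ and $\xi'$ independently according to $\theta_\eta$ and $\theta'_\eta$. Let $\sigma$ be the law of $\xi/\xi'$. The left-hand side of \eqref{overlap} is $\sigma(\{1\})$.

For fixed $x$, the numbers $\widehat\theta(x,y)$ are the Fourier coefficients of the bounded function $\eta\mapsto\widehat{\theta_\eta}(x)$. Parseval's identity therefore gives
\[
\widehat\sigma(x)=\int_{\hL}\widehat{\theta_\eta}(x)\overline{\widehat{\theta'_\eta}(x)}\,dm_{\hL}(\eta)
=\sum_{y\in\bL}\widehat\theta(x,y)\overline{\widehat{\theta'}(x,y)}.
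\]
By \eqref{push}, this depends only on $x\Delta$. Let $t$ be the right-hand side of \eqref{overlap}. Then the average of the measures $(q^*)_*\sigma$, $q\in Q$, has Fourier transform $t$ at every $x\neq0$, and $1$ at $x=0$. Hence
\[
\frac1{|Q|}\sum_{q\in Q}(q^*)_*\sigma=t\,\delta_1+(1-t)\,m_{\hK}.
\]
Since $\hK$ is infinite, $m_{\hK}(\{1\})=0$, and evaluating at the set $\{1\}$ gives $\sigma(\{1\})=t$.

Finally, suppose that $\theta(E)=1$ and $\theta'(E)=0$. For almost every $\eta$ we have $\theta_\eta(E_\eta)=1$ and $\theta'_\eta(E_\eta)=0$, so $\theta_\eta$ and $\theta'_\eta$ have no common atom.
\end{proof}

\section{From finite fibres to field isomorphisms: Proof of Theorem \ref{Thm_main}}
\label{Sec:Main}

The two applications of the overlap identity give the following two lemmas.

\begin{lemma}
\label{Lemma_Piece}
Let $\theta$ be a non-trivial ergodic $\bK^*$-coupling. Then there are a finite-index subgroup $\Delta<\bK^*$ and a non-trivial weakly mixing $\Delta$-coupling $\tau$ with $\tau\ll\theta$.
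\end{lemma}

\begin{lemma}
\label{Lemma_Graph}
Let $\Delta<\bK^*$ have finite index, and let $\tau$ be a non-trivial weakly mixing $\Delta$-coupling. Then $\tau=\tau_{\kappa,b}$ for some $b\in\bL^*$ and some field isomorphism $\kappa:\bK\to\bL$ which agrees with $\rho$ on $\Delta$.
\end{lemma}

We also need an elementary fact about fields. It is a weak form of a theorem of Bergelson and Shapiro \cite{BS}, and we prove it directly below.

\begin{lemma}
\label{Lemma_Span}
In an infinite field, every multiplicative subgroup of finite index generates the additive group.
\end{lemma}

\subsection{Proof of Theorem \ref{Thm_main} assuming Lemmas \ref{Lemma_Piece}--\ref{Lemma_Span}}

By (E3), a non-trivial ergodic $\bK^*$-coupling exists. Let $\theta$ be any such coupling. Lemmas \ref{Lemma_Piece} and \ref{Lemma_Graph} provide $b\in\bL^*$ and a field isomorphism $\kappa$, equal to $\rho$ on a subgroup of finite index, such that $\tau_{\kappa,b}\ll\theta$. The homomorphism $w=\kappa/\rho$ is trivial on this subgroup, so its image is finite.

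If $(w',\kappa')$ is another pair as in $(i)$, then $\kappa$ and $\kappa'$ agree on $\ker(w)\cap\ker(w')$, and hence everywhere by Lemma \ref{Lemma_Span}. This proves $(i)$. In particular, $w$ and $\kappa$ do not depend on $\theta$.

Since $\kappa(ax)+c\rho(a)y=\kappa(a)\big(\kappa(x)+cw(a)^{-1}y\big)$, formulas \eqref{push} and \eqref{graph} show that
\[
a_*\tau_{\kappa,c}=\tau_{\kappa,\,c/w(a)},\qquad a\in\bK^*,\ c\in\bL^*.
\]
Therefore
\[
(\mathrm{id},b^*)_*\mu=\frac1{|\im(w)|}\sum_{c\in\im(w)}\tau_{\kappa,bc}
\]
is the average over the finite $\bK^*$-orbit of $\tau_{\kappa,b}$. It is thus $\bK^*$-invariant and absolutely continuous with respect to $\theta$. By (E1) it equals $\theta$, which proves $(ii)$. \qed

\subsection{Proof of Lemma \ref{Lemma_Piece}}

By \eqref{equi}, the function $p(\xi,\eta)=\theta_\eta(\{\xi\})$ is $\bK^*$-invariant $\theta$-almost everywhere. Lemma \ref{Lemma_Overlap}, with $\Delta=\bK^*$ and $\theta'=\theta$, gives
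\[
\int_Z p\,d\theta=\sum_{y\in\bL}|\widehat\theta(1,y)|^2,
\]
which is positive by \eqref{push}, as $\theta$ is non-trivial. By ergodicity, $p$ is almost everywhere a positive constant. Hence there is an integer $n$ such that almost every $\theta_\eta$ is the uniform measure on a set $A_\eta$ with $n$ elements.

Suppose that a Borel set $E\subset Z$ is invariant under a finite-index subgroup $\Delta<\bK^*$. The function $\eta\mapsto\theta_\eta(E_\eta)$ is $\Delta$-invariant, and hence almost everywhere constant. So there is an integer $k$ such that
\[
\theta(E)=\frac kn\qquad\text{and}\qquad|A_\eta\cap E_\eta|=k\quad\text{for almost every $\eta$}.
\]
Among all such pairs $(E,\Delta)$ with $k\geq1$, choose one with $k$ minimal, and put
\[
\tau=\frac{\theta(\,\cdot\,\cap E)}{\theta(E)}.
\]
The marginals of $\tau$ are $\Delta$-invariant and absolutely continuous with respect to the Haar measures, so $\tau$ is a $\Delta$-coupling by (E1). If $\tau$ were trivial, it would be $\bK^*$-invariant, and (E1) would give $\theta=\tau$. Thus $\tau$ is non-trivial. By minimality of $k$, it is ergodic under every finite-index subgroup of $\Delta$.

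Let $g$ be an eigenfunction for the action of $\Delta$ on $(Z,\tau)$, with character $\chi$. By ergodicity we may assume that $|g|=1$. The product of $g$ along the fibres,
\[
G(\eta)=\prod_{\xi\in A_\eta\cap E_\eta}g(\xi,\eta)
=\exp\Big(ik\int_{\hK}\arg g(\xi,\eta)\,d\tau_\eta(\xi)\Big),
\]
is measurable and has modulus one. By \eqref{equi} and the invariance of $E$, it satisfies
\[
G(\rho(a)^*\eta)=\chi(a)^k\,G(\eta)\qquad\text{for all $a\in\Delta$ and almost every $\eta$}.
\]
Since $m_{\hL}$ is weakly mixing under $\Delta$, we get $\chi^k=1$. So $\ker(\chi)$ has finite index in $\Delta$. As $g$ is invariant under $\ker(\chi)$, it is constant. \qed

\subsection{Proof of Lemma \ref{Lemma_Graph}}

Let $\tau'=\tau*\check\tau*\tau$ be the image of $\tau\otimes\tau\otimes\tau$ under the equivariant map
\[
Z^3\to Z,\qquad(z_1,z_2,z_3)\mapsto z_1z_2^{-1}z_3.
\]
It is $\Delta$-invariant, and ergodic by (E2). Its Fourier transform is $|\widehat\tau|^2\,\widehat\tau$, so it is a coupling. For the pair $(\tau,\tau')$, the right-hand side of \eqref{overlap} equals
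\[
\frac1{|Q|}\sum_{x\in Q}\sum_{y\in\bL}|\widehat\tau(x,y)|^4,
\]
which is positive by \eqref{push}, as $\tau$ is non-trivial. Hence $\tau$ and $\tau'$ are not mutually singular, and (E1) gives $\tau=\tau'$. In other words, $|\widehat\tau|$ takes only the values $0$ and $1$.

Now $|\widehat\tau(x,y)|=1$ exactly when the character $(\xi,\eta)\mapsto\xi(x)\eta(y)$ is $\tau$-almost everywhere constant, and then $\widehat\tau(x,y)$ is that constant. Consequently,
\[
B=\{(x,y)\in\bK\times\bL:\widehat\tau(x,y)\neq0\}
\]
is an additive subgroup, and $\widehat\tau$ restricts to a character of $B$.

The group $B$ is preserved by $(x,y)\mapsto(ax,\rho(a)y)$ for all $a\in\Delta$, and it contains a point of $\bK^*\times\bL^*$. By Lemma \ref{Lemma_Span}, applied to $\Delta$ and to $\rho(\Delta)$, it projects onto both $\bK$ and $\bL$. Since $\tau$ is a coupling, $B$ meets the coordinate axes only at the origin. Thus $B$ is the graph of an additive bijection $\beta:\bK\to\bL$ with
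\[
\beta(ax)=\rho(a)\beta(x),\qquad a\in\Delta,\ x\in\bK.
\]
Put $\kappa=\beta/\beta(1)$, so that $\kappa=\rho$ on $\Delta$. For each $x\in\bK$, the identity $\kappa(ax)=\kappa(a)\kappa(x)$ holds for $a\in\Delta$, and both sides are additive in $a$. By Lemma \ref{Lemma_Span} it holds for all $a\in\bK$. Hence $\kappa$ is a field isomorphism.

Finally, $\zeta(x)=\widehat\tau(x,\beta(x))$ is a $\Delta$-invariant character of $(\bK,+)$. Taking any $a\in\Delta\setminus\{1\}$, we find that $\zeta((a-1)x)=1$ for all $x$, so $\zeta$ is trivial. Therefore $\widehat\tau$ is the indicator function of
\[
B=\{(x,y):\kappa(x)+by=0\},\qquad\text{where }b=-1/\beta(1).
\]
By \eqref{graph}, $\tau=\tau_{\kappa,b}$. \qed

\subsection{Proof of Lemma \ref{Lemma_Span}}

Let $\Delta$ be a multiplicative subgroup of index $d<\infty$. The additive group $R$ generated by $\Delta$ is an infinite subring. It is a subfield, because every non-zero $r\in R$ satisfies $r^{-d}\in\Delta$, and so $r^{-1}=r^{d-1}r^{-d}\in R$.

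Suppose that some element $t$ of the field lies outside $R$. Two of the infinitely many non-zero elements $t+r$, $r\in R$, belong to the same coset of $\Delta$. Thus $t+r=a(t+r')$ with $r,r'\in R$ and $a\in\Delta\setminus\{1\}$. But then $t=(ar'-r)/(1-a)\in R$, a contradiction. \qed

\end{document}
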